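\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathbb A}
\renewcommand{\S}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{\mathbf H^2_\C}
\newcommand{\HdR}{\mathbf H^2_\R}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Slim representations do not degenerate}
\author{Claude}
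\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve in the boundary $\S^3$ of the complex hyperbolic plane is slim when the Cartan invariants of its triples stay away from $\pm\pi/2$. Falbel, Guilloux and Will proposed to follow quasi-Fuchsian deformations in $\PU(2,1)$ up to their degeneration by means of the slimness of the limit set, and asked three questions in that direction.

We prove that every algebraic limit of slim convex cocompact representations of a closed surface group is convex cocompact. No uniform bound on Cartan invariants is assumed. This answers the three questions in every genus: slimness is always lost strictly before the group degenerates. The main tool is a compactness theorem which involves no group: slim quasicircles admit H\"older parametrisations with universal constants.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface $\Sigma$. The convex cocompact representations of $\Gamma$ in $\PU(2,1)$ form an open set. Let $\mathcal Q$ be the component of this set containing a given $\R$-Fuchsian representation. The boundary of $\mathcal Q$ has mostly been explored through triangle groups, where an element becomes parabolic and one obtains spherical CR uniformisations of cusped $3$-manifolds \cite{Schwartz,DF,PWX,MXX,MX}. These works rest on explicit fundamental domains.

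Falbel, Guilloux and Will \cite{FGW} proposed to look at the limit set instead. They call a set $E\subset\S^3$ \emph{slim} if the supremum $\A(E)$ of the absolute values of the Cartan invariants of its triples is less than $\pi/2$. We call a representation of $\Gamma$ \emph{slim} if it is faithful and convex cocompact and its limit set is slim. By \cite{FGW}, the last condition holds exactly when no $\C$-circle contains three limit points. Thus slim representations are the hyperconvex ones of Pozzetti, Sambarino and Wienhard \cite{PSW}, and they form an open neighbourhood of the $\R$-Fuchsian locus.

\subsection{Limits of slim representations}

For the $(3,3,4)$-triangle group, the experiments of \cite{FGW} suggest that the limit set stays slim until the figure eight knot complement appears. This led to three questions \cite[Section 1.5]{FGW}. Are all the representations in $\mathcal Q$ slim? Which elements may become parabolic on the boundary of the slim locus? When some do, is the manifold at infinity given by a crown, that is, by drilling closed orbits out of the unit tangent bundle $\mathrm{UT}\Sigma$? Our main result is the following.

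\begin{theorem*}[Theorem \ref{thm:main}]
If a sequence of slim representations converges in $\Hom(\Gamma,\PU(2,1))$, then its limit is faithful and convex cocompact.
\end{theorem*}

The answers are therefore as follows (Corollary \ref{cor:questions}).
\begin{itemize}
\item In every genus, $\mathcal Q$ contains representations which are not slim. A whole neighbourhood of its boundary is free of slim representations.
\item No element becomes parabolic on the boundary of the slim locus. No geometrically infinite group occurs there either.
\item On the closure of the slim part of $\mathcal Q$, the manifold at infinity is always $\mathrm{UT}\Sigma$, with nothing drilled out.
\end{itemize}
In particular, the limit set of the $(3,3,4)$-triangle group stops being slim strictly before the degeneration, contrary to what the experiments suggest. We also show that slim representations have Toledo invariant zero, and that they are uniformly quasi-isometric once the genus and a lower bound on translation lengths are fixed.

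Earlier work on hyperconvex representations gives openness and information on the dimension of the limit set \cite{PSW,FPV}. Our theorem has no analogue in that generality. Quasi-Fuchsian subgroups of $\mathrm{PSL}(2,\C)$ act on $\CP^2$ with hyperconvex limit sets contained in a conic, and they do degenerate.

\subsection{A compactness theorem for slim curves}

The difficulty is that $\A$ may tend to $\pi/2$ along the sequence, and algebraic convergence gives no control on the boundary maps. The control comes from a statement about curves, in which the constant depends neither on the slimness constant nor on the quasicircle constant.

\begin{theorem*}[Theorem \ref{thm:compact}]
There is a constant $C$ such that every slim quasicircle in $\S^3$ has a parametrisation by $\R/\Z$ which is $\frac15$-H\"older with constant $C$.
\end{theorem*}

The reason is that three arcs of a slim quasicircle can never run parallel to each other (Proposition \ref{prop:three}). Two arcs can, as the bent $\R$-circles of \cite{FGW} show.

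\subsection{Necks and spirals}

A degeneration produces a neck: two distinct points of $\partial\Gamma$ whose images collide. Project the limit set to the plane from one of its points. By hyperconvexity the image is a simple curve, and heights in the Heisenberg group are signed areas. So the loop cut off by the neck encloses almost no area, unless another arc passes through the neck. We exclude this last possibility using the spirals of the limit set at fixed points of non-real loxodromic elements. These spirals were used in \cite{FGW} to show that arcs of $\C$-circles with endpoints on the limit set intersect. Finally, a parity argument shows that a neck and a suitable translate of it do enclose a definite area.

Section \ref{sec:proj} deals with projections of a single curve. The compactness theorem is proved in Section \ref{sec:curves} and the main theorem in Section \ref{sec:groups}. Section \ref{sec:cons} contains the consequences.

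\subsection{Further questions and open problems}

Our proofs are by contradiction and give no numerical bounds. The following questions remain.
\begin{itemize}
\item At which parameter does the $(3,3,4)$-triangle group stop being slim?
\item Is the slim locus connected?
\item Is there a condition weaker than slimness which survives up to a parabolic degeneration and forces the manifold at infinity to be given by a crown?
\end{itemize}

\section{Projections of slim quasicircles}\label{sec:proj}

\subsection{Coordinates}

We refer to \cite{Goldman} and \cite{FGW} for background. \emph{Heisenberg coordinates} are given by any basis of $\C^3$ in which the Hermitian form is $x_1\bar y_3+2x_2\bar y_2+x_3\bar y_1$. The points of $\S^3$ are then $\infty=[1:0:0]$ and
\[
[z,t]=[w:z:1],\qquad w=-|z|^2+it .
\]
The product of two lifts $(w,z,1)$ is $-|z_x-z_y|^2+ih(x,y)$, where
\[
h(x,y)=t_x-t_y+2\Im(z_x\bar z_y).
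\]
The square root of its modulus is the Cygan distance $d(x,y)$. Heisenberg translations and dilations belong to $\PU(2,1)$, and the unit ball is covered by $O(\delta^{-4})$ balls of radius $\delta$. A smooth curve is Legendrian if $dt=-2\Im(\bar z\,dz)$ along it. The Cartan invariant satisfies
\begin{equation}\label{eq:cartan}
\tan|\A(\infty,x,y)|=|h(x,y)|/|z_x-z_y|^2 .
\end{equation}

For $P\in\S^3$, let $\Pi_P$ be the map $[z,t]\mapsto z$ in coordinates where $P=\infty$. We write $\Pi$ when $P$ is understood. The fibres of $\Pi_P$ are the $\C$-circles through $P$, and the other $\C$-circles project diffeomorphically onto round circles. The $\R$-circles through $P$ are the Legendrian lifts of straight lines. Points are \emph{collinear} if they lie on a complex projective line.

From now on, $\la x,y\ra$ and $\det(x,y,q)$ are computed with the lifts $(z_1,z_2,1)$ of a fixed ball model. Then
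\begin{equation}\label{eq:halfplane}
\Re\la x,y\ra<0\quad\text{for distinct }x,y\in\S^3 .
\end{equation}
So $\arg\la x,y\ra$ has a continuous branch on pairs of distinct points. We also have
\begin{equation}\label{eq:chord}
\Pi_P(y)-\Pi_P(x)=\text{const}\cdot\frac{\det(P,x,y)}{\la x,P\ra\la y,P\ra}.
\end{equation}

Let $\Lambda$ be a slim Jordan curve. We use two facts from \cite[Section 3]{FGW}. First, no three distinct points of $\Lambda$ are collinear, so $\Pi_P$ is injective on $\Lambda\setminus\{P\}$ for $P\in\Lambda$. Second, $\Lambda$ is \emph{horizontal}: when distinct points $x,y\in\Lambda$ tend to $a$, the line $xy$ tends to the tangent line $\{\la\cdot,a\ra=0\}$. Hence, for $q,q'\in\S^3\setminus\{a\}$,
\begin{equation}\label{eq:horizontal}
\frac{\det(x,y,q')}{\det(x,y,q)}\longrightarrow\frac{\la q',a\ra}{\la q,a\ra}.
\end{equation}

The next definition is Ahlfors' four point condition.

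\begin{definition}
A Jordan curve in $\S^3$ is a \emph{quasicircle} if the ratio
\[
\left|\frac{\la x_1,x_2\ra\la x_3,x_4\ra}{\la x_1,x_3\ra\la x_2,x_4\ra}\right|^{1/2}
=\frac{d(x_1,x_2)\,d(x_3,x_4)}{d(x_1,x_3)\,d(x_2,x_4)}
\]
is bounded over its cyclically ordered quadruples.
\end{definition}

The limit set of a faithful convex cocompact representation of $\Gamma$ is a quasicircle. Indeed, through the boundary map, the ratio is a continuous $\Gamma$-invariant function of the two oriented geodesics $x_1x_3$ and $x_2x_4$ of $\HdR$, and $\Gamma$ acts cocompactly on pairs of geodesics which meet.

\subsection{Heights and areas}

Let $\Lambda$ be a slim quasicircle. If $\infty\in\Lambda$, let $J$ be an arc of $\Lambda\setminus\{\infty\}$ from $x$ to $y$. If $\infty\notin\Lambda$, let $J=\Lambda$ and $x=y$. Denote by $\omega_J$ the winding number function of the loop made of $\Pi(J)$ and its chord. The following is classical for smooth Legendrian curves.

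\begin{lemma}\label{lem:area}
The set $\Pi(J)$ has measure zero. If $\omega_J$ is bounded, then $\int_\C\omega_J=\frac14h(x,y)$.
\end{lemma}

\begin{proof}
We can cover $J$ by finitely many overlapping arcs, on each of which
\begin{equation}\label{eq:local}
|h(u,v)|\le C|z_u-z_v|^2,\qquad \operatorname{diam}\Pi([u,v])\le C|z_u-z_v| .
\end{equation}
The first bound comes from \eqref{eq:cartan}. When $\infty\notin\Lambda$, note that by the cocycle identity $\A(\infty,u,v)$ is close to $\A(a,u,v)$ if $u,v$ are close and $a\in\Lambda$ is far from them. The second bound follows from the first and the quasicircle condition, with $x_4$ fixed outside the arc.

For any points $x_0,\dots,x_m$, the signed area $S$ of the closed polygon with vertices $\Pi(x_i)$ satisfies
\begin{equation}\label{eq:polygon}
4S=h(x_0,x_m)-\sum_i h(x_i,x_{i+1}).
\end{equation}
Suppose that the projection of one of our arcs comes within $\delta r$ of every point of a circle of radius $r$. We get a polygon with $x_0=x_m$, with $O(1/\delta)$ sides of length $O(\delta r)$ and with area close to $\pi r^2$. For small $\delta$ this contradicts \eqref{eq:local} and \eqref{eq:polygon}. Thus $\Pi(J)$ is porous: every disc contains a disc of comparable radius which misses it. In particular it has measure zero.

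Cut $J$ at the successive first times where its projection has moved by $\varepsilon$. By \eqref{eq:local}, a disc of radius $O(\varepsilon)$ contains the projections of $O(1)$ cut points. If $m$ is the number of cut points, $m\varepsilon^2$ is therefore at most a constant times the area of the $\varepsilon$-neighbourhood of $\Pi(J)$, and tends to $0$. By \eqref{eq:polygon}, the area of the polygon tends to $\frac14h(x,y)$.

The winding number of the polygon equals $\omega_J$ outside that neighbourhood. By porosity, any point is joined to the outside of the neighbourhood by a segment of length $O(\varepsilon)$, which crosses $O(1)$ sides. So these winding numbers are uniformly bounded, and dominated convergence applies.
\end{proof}

\subsection{The argument of the determinant}

We recall the identity behind Hopf's proof of the Umlaufsatz. Let $\zeta:\R/\Z\to\C$ be a Jordan curve, with winding number $\sigma=\pm1$ around its interior. If $A(b,c)$ is a continuous argument of $\zeta(c)-\zeta(b)$ on $\{b<c<b+1\}$, then
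\begin{equation}\label{eq:hopf}
A(c,b+1)=A(b,c)+\sigma\pi .
\end{equation}
This is clear for a round circle, and follows in general by isotopy.

\begin{proposition}\label{prop:theta}
Let $\Lambda$ be an oriented slim quasicircle. On positively ordered triples of $\Lambda$, the function $\det$ has a continuous argument $\Theta$ which is invariant under cyclic permutations.
\end{proposition}

\begin{proof}
Identify $\Lambda$ with $\R/\Z$ and choose a continuous argument $\Theta(a,b,c)$ on $\{a<b<c<a+1\}$. There is an integer $\nu$ with $\Theta(b,c,a+1)=\Theta(a,b,c)+2\pi\nu$. We must show that $\nu=0$.

Take $q\in\S^3\setminus\Lambda$ as the point at infinity. Call $a\in\Lambda$ \emph{simple} if the line $qa$ meets $\Lambda$ only at $a$. Each $\Pi_a(\Lambda\setminus\{a\})$ has measure zero, so we can choose $q$ such that simple points are dense. By \eqref{eq:local}, $\Pi_q$ is locally injective on $\Lambda$. The non-simple points therefore form a compact totally disconnected set, and so does their projection. Such a set does not separate the plane. Hence every component of $\C\setminus\Pi_q(\Lambda)$ has the projection of a simple point on its boundary.

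Fix a simple point $a$ and a point $e\in(a,a+1)$. Let $\delta(x)$ be a continuous argument of $\det(a,q,x)$ on $(a,a+1)$. The map $\zeta(x)=\la x,a\ra/\det(a,q,x)$, with $\zeta(a)=0$, is a Jordan curve, by horizontality. For $a<x<x'<a+1$, its chords have argument $\Theta(a,x,x')-\delta(x)-\delta(x')$ up to a constant. Apply \eqref{eq:hopf} to the pair $(a,e)$. As $b\uparrow a$ and $c\downarrow a$, we get
\[
D:=\delta(b+1)-\delta(c)+\Theta(a,c,e)-\Theta(b,a,e)\longrightarrow 2\pi\nu\pm\pi .
\]

Now extend the projection of a short arc around $a$ to a Jordan curve $G$ in the plane. Let $A$ and $\sigma$ be as in \eqref{eq:hopf} for $G$, and let $\omega_G\in\{0,\sigma\}$ be its winding number. Near $\Pi_q(a)$, the function $\omega_\Lambda-\omega_G$ is a constant $k$. We compute $k$ from the variation of $\arg(\,\cdot-\Pi_q(a))$ along the two arcs complementary to $[b,c]$. Along $\Pi_q(\Lambda)$ it is $\delta(b+1)-\delta(c)+o(1)$, by \eqref{eq:halfplane} and \eqref{eq:chord}. Along $G$ it is
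\[
A(b,a)-A(a,c)+\sigma\pi=\Theta(b,a,e)-\Theta(a,c,e)+\sigma\pi+o(1),
\]
by \eqref{eq:hopf}, \eqref{eq:chord} and \eqref{eq:horizontal}. So $2\pi k=\lim D-\sigma\pi$. Thus near $\Pi_q(a)$ the function $\omega_\Lambda$ takes two values, which are $\nu$ and one of $\nu\pm1$.

We conclude that $\omega_\Lambda$ is not constant and has values in $\{\nu-1,\nu,\nu+1\}$. Its integral vanishes by Lemma \ref{lem:area}. So it takes both signs, and $\nu=0$.
\end{proof}

\section{Limits of slim quasicircles}\label{sec:curves}

In this section $\Lambda_n$ is a sequence of slim quasicircles, with no uniformity assumed, which converges in the Hausdorff topology to a set $\Lambda_\infty$. We pass to subsequences freely. The sequence is \emph{non-degenerate} if $\Lambda_\infty$ is not contained in a $\C$-circle.

A \emph{limit path} is a uniform limit $c:[0,1]\to\S^3$ of injective paths $c_n$ in $\Lambda_n$, such that $c$ is constant on no interval. Any non-constant uniform limit becomes a limit path after reparametrising the $c_n$ by homeomorphisms which depend only on the limit.

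\subsection{Limit paths with a smooth projection}

\begin{lemma}\label{lem:envelope}
Let $c$ be a limit path and let $P\in\Lambda_\infty$ be a point not on $c$. If the image of $\Pi_P\circ c$ is a non-trivial segment or a non-trivial proper arc of a circle, then the image of $c$ contains a non-trivial Legendrian arc.
\end{lemma}

\begin{proof}
Moving $\Lambda_n$ by elements which tend to the identity, assume that $P=\infty\in\Lambda_n$. Coorient the arc $\Pi(c)$. For an interior point $\zeta$ of this arc and large $n$, a short normal at $\zeta$ meets $\Pi(c_n)$. Let $x_n(\zeta)$ be the point of $c_n$ above the last intersection.

Given $\zeta\ne\zeta'$, close up the projection of the arc from $x_n(\zeta)$ to $x_n(\zeta')$ by two pieces of these normals and an arc parallel to $\Pi(c)$, at a distance tending to $0$. We obtain a Jordan curve whose area tends to $0$. By Lemma \ref{lem:area}, $\frac14h(x_n(\zeta),x_n(\zeta'))$ tends to the signed area between the arc of $\Pi(c)$ from $\zeta$ to $\zeta'$ and its chord. Along a subsequence, the points $x_n(\zeta)$ thus converge to a Legendrian lift of the arc.
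\end{proof}

\begin{corollary}\label{cor:novertical}
If the sequence is non-degenerate, no limit path lies in a $\C$-circle.
\end{corollary}

\begin{proof}
Project a short piece of the path from a point of $\Lambda_\infty$ outside the $\C$-circle, and recall that $\C$-circles are transverse to the contact structure.
\end{proof}

\subsection{Secants through a gap}

Let $q_n,q_n'\in\Lambda_n$ tend to the same point $P$. For $x,y\in\Lambda_n\setminus\{q_n,q'_n\}$, put
\begin{equation}\label{eq:F}
F_n(x,y)=\frac{\det(x,y,q'_n)}{\det(x,y,q_n)} .
\end{equation}
This function is continuous and non-zero, also on the diagonal by \eqref{eq:horizontal}. It tends to $1$ uniformly on compact sets of pairs which are not collinear with $P$, and on the diagonal away from $P$.

If $x\neq y$ and $|F_n(x,y)-1|\ge\frac12$, we say that $(x,y)$ is a \emph{gap pair}. The line $xy$ then contains the point $q_n+(q'_n-q_n)/(1-F_n)$, which tends to $P$. The next lemma produces connected families of gap pairs.

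\begin{lemma}\label{lem:continuum}
Let $T$ be a compact interval or rectangle. Let $F:T\times[0,1]\to\C^*$ be continuous, with $|F-1|<\frac12$ on $T\times\{0,1\}$. Call \emph{index} the integer nearest to the variation of $\frac1{2\pi}\arg F$ along the second factor. If the index is not zero, then $\{|F-1|\ge\frac12\}$ contains a connected set which projects onto $T$.
\end{lemma}

\begin{proof}
Pulling back by a continuous surjection, assume that $T$ is an interval. If no component of the compact set $\{|F-1|\ge\frac12\}$ joins the two lateral sides, its complement contains a path from $T\times\{0\}$ to $T\times\{1\}$. Computed along this path, the index is zero.
\end{proof}

We now describe how a gap pair looks from a point near $P$. Take coordinates with $P=\infty$. For $Q=[1:\alpha:\beta]\in\CP^2$, the function
\begin{equation}\label{eq:PiQ}
\Pi_Q=\frac{z-\alpha w}{1-\beta w}
\end{equation}
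is a coordinate on the pencil of lines through $Q$. We use this normalisation for $Q$ near $P$.

Let $Q_k=[1:\alpha_k:\beta_k]\in\S^3\setminus\{P\}$ tend to $P$, and assume that the unit vector in the direction of $(\alpha_k,\beta_k)$ tends to $(\alpha_0,\beta_0)$. We call
\[
V(z)=i(\alpha_0-\beta_0z)
\]
the \emph{shear field} of the sequence. As $\Re\beta_k=-|\alpha_k|^2$, the number $\beta_0$ is imaginary. So $V$ has at most one zero, and its integral curves are straight.

\begin{lemma}\label{lem:shear}
Let $x\ne y$ lie in a fixed compact subset of $\S^3\setminus\{P\}$, with $|V(z_x)|$ bounded below. Suppose that the line $xy$ contains $Q'$, and that one of $Q,Q'$ is close to $P$ and the other is close to $Q_k$. If $k$ is large and these two approximations are then good enough, we have $t_x\ne t_y$, and $\Pi_Q(y)-\Pi_Q(x)$ is non-zero, arbitrarily short, and arbitrarily close in direction to
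\[
\pm\operatorname{sign}(t_y-t_x)\,V(z_x).
\]
The sign $\pm$ is $+$ if $Q$ is the point close to $P$, and $-$ otherwise.
\end{lemma}

\begin{proof}
Write $Q'=[1:\alpha':\beta']$ and $\zeta=\Pi_{Q'}(x)$. The line $xy$ has equation $z=\zeta+(\alpha'-\beta'\zeta)w$. Therefore
\[
\Pi_Q(y)-\Pi_Q(x)=\frac{(w_y-w_x)\bigl(\alpha'-\alpha-(\beta'-\beta)\zeta\bigr)}{(1-\beta w_x)(1-\beta w_y)} .
\]
Since $\Re w=-|z|^2$, the same equation gives $w_y-w_x=i(t_y-t_x)(1+o(1))\neq0$ as $Q'\to P$.
\end{proof}

Note that $t_x\ne t_y$ holds as soon as the line $xy$ passes near $P$. So the sign of $t_y-t_x$ is constant on a connected family of gap pairs.

We shall speak of the two \emph{sides} of a path which crosses a strip. They are defined by intersection numbers mod $2$. A point does not change side during a homotopy which keeps it off the path.

\subsection{Parallel arcs}

\begin{proposition}\label{prop:noswap}
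Assume that the sequence is non-degenerate. Let $a$ and $c$ be limit paths with disjoint images, such that $a(\tau),c(0),c(1)$ are never collinear. Let $a_n,a'_n\to a$ and $c_n,c'_n\to c$ be arcs of $\Lambda_n$, and put
\[
F_n(\tau,s,s')=\frac{\det(c_n(s),c'_n(s'),a'_n(\tau))}{\det(c_n(s),c'_n(s'),a_n(\tau))}.
\]
Then, for each $\tau$, the following variations of $\arg F_n$ tend to $0$:
\begin{enumerate}
\item from $(s,s')=(0,1)$ to $(1,0)$, if $c_n$ and $c'_n$ are disjoint;
\item from $(0,1)$ to any point of the diagonal, inside $\{s\le s'\}$, if $c_n=c'_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the second case, redefine $F_n(\tau,s,s')$ as $F_n(\tau,s,s)$ for $s'\le s$. In both cases we must then consider the variation from $(0,1)$ to $(1,0)$. It is within $o(1)$ of a multiple of $2\pi$. Suppose that this multiple is not zero.

By Corollary \ref{cor:novertical}, there is $s_0$ such that $c(s_0)$ is on neither of the lines joining $a(\tau)$ to $c(0)$ and $c(1)$. One of the three legs of the path
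\[(0,1)\to(s_0,1)\to(s_0,0)\to(1,0)\]
has non-zero index. Exchanging the roles of the variables if needed, say that $s$ is constant on this leg. The index stays non-zero when $\tau$ and $s$ vary in small intervals $T$ and $I$, which we are free to shrink.

\smallskip
\emph{Step 1: a transverse shear field.} We claim that there are $\tau_0\in T$ and $\tau_k\to\tau_0$ in $T$, with $a(\tau_k)\neq P:=a(\tau_0)$, such that the following holds. The sequence $a(\tau_k)$ has a shear field $V$, and some subpath of $\Pi_P\circ c|_I$ avoids the zero of $V$ without being contained in an integral curve.

Suppose not. Then $\Pi_{a(\tau)}(c(I))$ lies in countably many straight lines for every $\tau\in T$. Fix $\tau_0$. By Corollary \ref{cor:novertical}, some subpath projects from $P$ onto a non-trivial segment. By Lemma \ref{lem:envelope}, $c(I)$ contains an arc of an $\R$-circle $R$ through $P$.

If some $a(\tau)$ were not on $R$, then by Baire's theorem and analyticity $\Pi_{a(\tau)}(R)$ would lie in a line. This is impossible, because Legendrian curves in a vertical plane are straight and cannot close up. So $a(T)\subset R$. Take coordinates in which $P=\infty$ and $R$ is the real axis. Then $\alpha_k$ is real and $\beta_k=-\alpha_k^2$, so $V=\pm i$. Our assumption puts $\Pi(c(I))$ in a line parallel to the imaginary axis. But it contains a real segment. This proves the claim.

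\smallskip
\emph{Step 2: the two sides.} Choose a rectangular flow box $(\mu_1,\mu_2)$ with $V=\partial/\partial\mu_2$. Shrink $I$ and rescale $\mu_1$ so that $\Pi(c(I))$ lies in the box, and $\mu_1$ runs from $0$ to $1$ along it, taking the values $0$ and $1$ only at the endpoints. Let $I^\circ$ be a compact interval, interior to $I$, which contains all the parameters where $\frac14\le\mu_1\le\frac34$. Put
\[
g_\pm=\pm\mu_2-L(\mu_1-\tfrac12)^2 .
\]
Choose $L$ so large that, on any path close enough to $\Pi\circ c|_I$, the maxima of $g_\pm$ are attained in $I^\circ$.

Take $k$ large and then $n$ large. Let $T_k$ be the interval between $\tau_0$ and $\tau_k$. Lemma \ref{lem:continuum} gives a connected family of triples $(\tau,x,y)$, where $(x,y)$ is a gap pair for $a_n(\tau),a'_n(\tau)$, in which every $(\tau,x)\in T_k\times c_n(I^\circ)$ occurs. The sign of $t_y-t_x$ is constant on the family. Let $W\subset\Lambda_n$ be the connected set of the points $y$. For every $Q\in a_n(T_k)$, the set $\Pi_Q(W)$ is close to $\Pi(c(I^\circ))$.

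Look from $Q=a_n(\tau_0)$ at the pairs with $\tau=\tau_k$, and from $Q=a_n(\tau_k)$ at the pairs with $\tau=\tau_0$. By Lemma \ref{lem:shear}, in one of these two pictures $y$ is displaced from $x$ nearly along $V$, and in the other nearly along $-V$. In the first picture, choose $x$ maximising $g_+$ on $\Pi_Q(c_n(I))$. Its partner $y$ has a larger value of $g_+$. So $y\notin c_n(I)$, and the forward $V$-trajectory of $\Pi_Q(y)$ in the box misses $\Pi_Q(c_n(I))$. In the second picture, $g_-$ gives in the same way a point of $W$ whose backward trajectory misses the arc.

The set $W$ avoids the endpoints of $c_n(I)$ and is not contained in this arc, so it is disjoint from it. As $Q$ runs along $a_n(T_k)\subset\Lambda_n$, the two projections remain disjoint. So $\Pi_Q(W)$ stays on one and the same side of $\Pi_Q(c_n(I))$. We have found it once on each side, which is a contradiction.
\end{proof}

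\begin{proposition}\label{prop:three}
If the sequence is non-degenerate, three pairwise disjoint arcs $c^1_n,c^2_n,c^3_n$ of $\Lambda_n$ cannot converge to the same limit path $c$.
\end{proposition}

\begin{proof}
Restrict $c$ so that it takes the values $c(0)\neq c(1)$ only at $0$ and $1$. By Corollary \ref{cor:novertical} we may assume that $c(0),c(\frac12),c(1)$ are not collinear. For $j\ne k$ and any $i$, consider the variations of the arguments of
\begin{align*}
&\det(c^i_n(0),c^j_n(s),c^k_n(s'))&&\text{from }(\tfrac12,1)\text{ to }(1,\tfrac12)\text{ in }[\tfrac12,1]^2,\\
&\det(c^i_n(1),c^j_n(s),c^k_n(s'))&&\text{from }(0,\tfrac12)\text{ to }(\tfrac12,0)\text{ in }[0,\tfrac12]^2 .
\end{align*}
In the limit two columns are exchanged. So these variations are $\pi e_{jk}+o(1)$ and $\pi e'_{jk}+o(1)$, with odd integers $e_{jk},e'_{jk}$ which may depend on $n$ and are antisymmetric in $j,k$. They do not depend on $i$. This is the first part of Proposition \ref{prop:noswap}, with $a$ a short initial or final piece of $c$.

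The function $\det(c^1_n,c^2_n,c^3_n)$ does not vanish on $[0,1]^3$. Let the word $ijk$ denote the configuration where the points on the arcs $i,j,k$ have parameters $0,\frac12,1$. Along the loop
\[123\to132\to312\to321\to231\to213\to123\]
the argument has zero variation. Hence
\begin{equation}\label{eq:hexagon}
(e_{12}-e'_{12})+(e_{23}-e'_{23})+(e_{31}-e'_{31})=0 .
\end{equation}

Now let $\{j,k,l\}=\{1,2,3\}$. The function
\[
\Phi(s_1,s_2,s)=\frac{\det(c^j_n(s_1),c^j_n(s_2),c^l_n(s))}{\det(c^j_n(s_1),c^j_n(s_2),c^k_n(s))}
\]
is continuous and non-zero on the convex set $\{s_1\le s_2\}$. Along the path $(0,\frac12,1)\to(0,1,\frac12)\to(\frac12,1,0)$, its argument varies by
\[\pi(e_{jl}+e'_{jl})-\pi(e_{jk}+e'_{jk})+o(1).\]
Follow instead $(0,\frac12,1)\to(0,0,1)\to(1,1,0)\to(\frac12,1,0)$. The first and last legs contribute $o(1)$, by the second part of Proposition \ref{prop:noswap}. On the middle leg $s_1=s_2$, so $\Phi$ is a quotient of two Hermitian products by \eqref{eq:horizontal}. Both stay in a half-plane by \eqref{eq:halfplane}, and their quotient tends to $1$ at both ends. So this leg contributes $o(1)$ too.

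Thus $e_{jk}+e'_{jk}$ is a number $m_j$ independent of $k$. Antisymmetry gives $m_1=-m_2=m_3=-m_1$, so $e'_{jk}=-e_{jk}$. Now \eqref{eq:hexagon} says that the three odd integers $e_{12},e_{23},e_{31}$ add up to zero, which is absurd.
\end{proof}

\subsection{Compactness}

Let $N(\Lambda)$ be the supremum, over all Heisenberg coordinates, of the number of disjoint arcs of $\Lambda$ which have diameter at least $\frac12$ and lie in the closed unit ball. It is finite for a quasicircle. Indeed, let $x_1,x_3$ be the initial points of two such arcs, and let $x_2,x_4$ be points on them at distance at least $\frac14$ from $x_1,x_3$ respectively. The quasicircle condition bounds $d(x_1,x_3)$ from below.

\begin{theorem}\label{thm:compact}
There are constants $N_0$ and $C$ such that every slim quasicircle $\Lambda$ satisfies $N(\Lambda)\le N_0$, and has a parametrisation by $\R/\Z$ which is $\frac15$-H\"older with constant $C$ for a fixed round metric on $\S^3$.
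\end{theorem}

\begin{proof}
For an arc $J$, let $n_j(J)$ be the largest number of disjoint subarcs of diameter at least $2^{-j}$. Covering by small balls shows that disjoint arcs $J$ of $\Lambda$ in a fixed ball satisfy
\begin{equation}\label{eq:count}
\sum_J n_j(J)\le C_1\,2^{4j}N(\Lambda)\qquad(j\ge1).
\end{equation}

Suppose that $n_j(J)\le C_2\,j^22^{4j}$ for all $j\geq1$. Then $J$ has a $\frac15$-H\"older parametrisation whose constant depends only on $C_2$. This is an argument of Aizenman and Burchard \cite{AB}. For each $j$, cut $J$ into at most $n_j(J)+1$ consecutive pieces of diameter at most $2^{1-j}$, and put on each piece a non-atomic measure of full support and mass $2^{-5j}$. The sum of all these measures has bounded mass, and gives mass at least $2^{-5j}$ to any subarc of diameter greater than $2^{2-j}$. Parametrise by this measure.

Since $\S^3$ is covered by finitely many coordinate balls, the second assertion follows from the first. So suppose that $N_n=N(\Lambda_n)\to\infty$. We claim that, after moving the curves by $\PU(2,1)$, the sequence is non-degenerate and some fixed ball contains at least $\kappa N_n$ disjoint arcs of $\Lambda_n$ of diameter at least $\frac12$, for some $\kappa>0$.

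Start from coordinates realising $N_n$. There is nothing to prove unless $\Lambda_\infty$ lies in a $\C$-circle. In that case, keep a fixed proportion of the arcs, pass to subarcs, and make a fixed change of coordinates. We can arrange that the $\C$-circle is the vertical axis and that the arcs are bounded and run from $t\le-1$ to $t\ge1$. After a Heisenberg translation tending to the identity, one of them passes through $[0,0]$. Choose a point $[z_i,0]$ on each arc and let $r_n=\max|z_i|$. Then $r_n>0$ and $r_n\to0$. Dilate by $1/r_n$. Each arc now meets the unit ball and leaves the ball of radius $2$. The new Hausdorff limit contains $[0,0]$, $\infty$ and a point $[z,0]$ with $|z|=1$. This proves the claim.

By \eqref{eq:count}, for a suitable $C_2$ independent of $n$, at least half of these $\kappa N_n$ arcs satisfy $n_j\le C_2\,j^22^{4j}$ for all $j$. So the number of arcs with uniformly H\"older parametrisations tends to infinity. By the Arzel\`a--Ascoli theorem, three of them converge to the same non-constant path. This contradicts Proposition \ref{prop:three}.
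\end{proof}

In particular, every sequence of arcs of slim quasicircles has a subsequence which converges uniformly after reparametrisation.

\section{Limits of slim representations}\label{sec:groups}

\begin{theorem}\label{thm:main}
Let $\rho_n:\Gamma\to\PU(2,1)$ be slim representations converging to $\rho$. Then $\rho$ is faithful and convex cocompact.
\end{theorem}

A limit of discrete faithful representations of $\Gamma$ is discrete and faithful \cite{GM}. If $\rho(\Gamma)$ is not Zariski dense, it preserves a real plane or a complex line. Being a closed surface group, it acts cocompactly there, and we are done. \emph{We assume from now on that $\rho(\Gamma)$ is Zariski dense.}

Let $f_n:\partial\Gamma\to\Lambda_n$ be the boundary homeomorphism of $\rho_n$. We use the conventions of Section \ref{sec:curves}. The set $\Lambda_\infty$ is $\rho(\Gamma)$-invariant, so the sequence is non-degenerate.

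\subsection{Loxodromic fixed points}

Suppose that $\rho(\gamma)$ is loxodromic. Conjugating $\rho_n$ by elements which tend to the identity, we get \emph{adapted coordinates}, in which
\[
f_n(\gamma^-)=\infty,\qquad f_n(\gamma^+)=[0,0],\qquad\rho_n(\gamma)[z,t]=[\lambda_nz,|\lambda_n|^2t],
\]
with $\lambda_n\to\lambda$ and $0<|\lambda|<1$. As in \cite{FGW}, we say that $\gamma$ is \emph{non-real} if $\lambda\notin\R$. This means that the cube of the leading eigenvalue of a lift of $\rho(\gamma)$ to $\SU(2,1)$ is not real. The inverse and the conjugates of a non-real element are non-real.

\begin{lemma}\label{lem:equi}
For every compact $I\subset\partial\Gamma\setminus\{\gamma^\pm\}$, the sets $f_n(I)$ stay in a compact subset of $\S^3\setminus\{\rho(\gamma)^\pm\}$. Consequently the maps $f_n$ are equicontinuous at $\gamma^\pm$.
\end{lemma}

\begin{proof}
It suffices to treat a fundamental interval $I$ for $\gamma$. The oscillation of $\log d([0,0],\cdot)$ on $f_n(I)$ is bounded. Otherwise more than $N_0$ disjoint translates of this arc would cross the shell $\frac12\le d([0,0],\cdot)\le1$.

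Moreover, $I$ contains the attracting point of a conjugate $\gamma'$ of $\gamma$. Its image tends to $\rho(\gamma')^+$, which differs from $\rho(\gamma)^\pm$ since $\rho$ is discrete and faithful. This proves the first assertion. The second follows by applying powers of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:dense}
Given disjoint open intervals $U^-,U^+\subset\partial\Gamma$, there is a non-real $\gamma$ with $\gamma^\pm\in U^\pm$.
\end{lemma}

\begin{proof}
Choose $a,b\in\Gamma$ with loxodromic images such that $a^+\in U^+$ and $b^-\in U^-$. Let $\ell_a,\ell_b$ be the leading eigenvalues of lifts of $\rho(a),\rho(b)$, and let $E_a,E_b$ be the corresponding rank one projectors. The function $G\mapsto\operatorname{tr}(E_aGE_b)^3$ is well defined on $\PU(2,1)$. It is not identically zero, and its argument can be changed by multiplying $G$ by an element commuting with $\rho(b)$. By Zariski density it is non-real at some $\rho(g)$. In particular $gb^+\ne a^-$.

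The fixed points of $a^mgb^m$ tend to $a^+$ and $b^-$. Its leading eigenvalue is asymptotic to $(\ell_a\ell_b)^m\operatorname{tr}(E_aGE_b)$, where $G$ lifts $\rho(g)$. Take $m$ large with $\arg(\ell_a\ell_b)^m$ close to $0$.
\end{proof}

\subsection{Spirals}

\begin{proposition}\label{prop:axis}
If $\gamma$ is non-real, the $\C$-circle through $\rho(\gamma)^\pm$ contains no other point of $\Lambda_\infty$.
\end{proposition}

\begin{proof}
Use adapted coordinates and suppose that $[0,t_0]\in\Lambda_\infty$ with $t_0\ne0$.

\smallskip
\emph{Step 1: two arcs with the same projection.} There is a limit path starting at $[0,t_0]$. No initial piece of it lies in the vertical axis, by Corollary \ref{cor:novertical}. Apply $\gamma^{-j}$ and put $H_j=|\lambda|^{-2j}t_0$. For large $j$, and $n$ large in terms of $j$, we find an arc of $\Lambda_n$ in $\{|z|\le1\}$ whose projection has diameter at least $\frac12$, and on which $|t/H_j-1|\le\varepsilon_j$, where $\varepsilon_j\to0$.

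Let $x,y$ be points of this arc whose projections realise the diameter. The projection of $[x,y]$ can be closed up to a Jordan curve by a few segments of bounded length. So $d(x,y)$ is bounded, by Lemma \ref{lem:area}. Let $B_{j,n}$ be the initial piece of $[x,y]$, up to distance $\frac14$ from $x$.

Translate vertically so that $t_x=0$. By Theorem \ref{thm:compact}, the translated arcs form a precompact family of paths. The translated curves contain $\infty,x,y$, so they are non-degenerate. By Corollary \ref{cor:novertical}, every limit of the family has a non-constant projection.

By the pigeonhole principle, we can choose $j,j'$ depending on $n$, with $j'-j\to\infty$, such that the projections of $B_n=B_{j,n}$ and $B'_n=B_{j',n}$ converge to the same non-constant planar path $X$. Put $H=H_{j'}$. Then $|H|\to\infty$, and we have $w=o(H)$ on $B_n$ and $w=iH(1+o(1))$ on $B'_n$.

\smallskip
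\emph{Step 2: moving one across the other.} Restrict the paths so that the endpoints of $X$ realise its diameter and are visited only once. Extend $X$ by the two half-lines which prolong its chord. They meet $X$ only at its endpoints. We regard the chord as horizontal.

By Zariski density, some conjugate of $\gamma$ has an attracting point $a$ such that $\lim f_n(a)$ is off the vertical axis. Let $I\subset\partial\Gamma$ be the arc from $\gamma^-$ to $a$ which avoids $\gamma^+$. By Lemma \ref{lem:equi}, the points of $f_n(I)$ have the form $[1:\alpha:\beta]$ with $\alpha,\beta$ bounded. Their images under $\rho_n(\gamma)^{-m}$ are the points
\[Q=[1:\bar\lambda_n^m\alpha:|\lambda_n|^{2m}\beta].\]
Fix a small $\eta>0$, and take $m$ such that $|\lambda_n|^m|H|$ is comparable to $\eta$. By \eqref{eq:PiQ}, uniformly for $Q\in f_n(\gamma^{-m}I)$,
\[
\Pi_Q(B_n)=X+o(1),\qquad\Pi_Q(B'_n)=X+v+o(1),\qquad v=-i\bar\lambda_n^m\alpha H=O(\eta).
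\]
At the endpoint $f_n(\gamma^{-m}a)$, the length of $v$ is comparable to $\eta$. Since $\lambda\notin\R$, changing $m$ by a bounded amount makes this vector point upwards, or downwards, at an angle from the horizontal which is bounded below independently of $\eta$. Let $v_+$ and $v_-$ be limits of these two choices.

The line of direction $v_\pm$ through the midpoint of the chord meets $X$. Let $X(s_\pm)$ be the last point of intersection. The ray $X(s_\pm)+[1,\infty)v_\pm$ misses the extended path. Hence $X(s_+)+v_+$ and $X(s_-)+v_-$ lie on opposite sides of it.

The parameters $s_\pm$ lie in a compact interior interval which does not depend on $\eta$. Let $W$ be the corresponding subarc of $B'_n$. For small $\eta$, the set $\Pi_Q(W)$ stays away from the two half-lines. It also misses $\Pi_Q(B_n)$, because $Q\in\Lambda_n\setminus(B_n\cup B'_n)$. Both arcs $f_n(\gamma^{-m}I)$ start at $\infty$, so $\Pi_Q(W)$ is on the same side at their two endpoints. This is a contradiction.
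\end{proof}

\begin{corollary}\label{cor:spiral}
Let $\gamma$ be non-real, let $U$ be an interval around $\gamma^+$, and let $P\in\S^3\setminus\{\rho(\gamma)^+\}$. Given $M>0$, there are intervals $I\subset U$ such that $f_n(I)$ converges to a limit path arbitrarily close to $\rho(\gamma)^+$, whose projection from $P$ avoids $\Pi_P(\rho(\gamma)^+)$ and turns around it by more than $M$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:equi} and Proposition \ref{prop:axis}, the image of a fundamental interval converges to a path which misses the vertical axis. Along it, $\arg z$ varies by a number congruent to $\arg\lambda$ mod $2\pi$, hence non-zero. Take many consecutive fundamental intervals and apply $\gamma^m$. On the resulting path $w=O(|z|^2)$. So $\Pi_P-\Pi_P([0,0])$ equals $z(1+o(1))$, up to a non-zero constant factor, as $m\to\infty$.
\end{proof}

\subsection{Necks}

We first show that, seen from a non-real fixed point, no arc passes through a neck.

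\begin{lemma}\label{lem:neck}
Let $q_n,q'_n\in\Lambda_n$ tend to $P$, and let $\gamma$ be non-real with $\rho(\gamma)^+\ne P$. Let $Y_n\to Y$ be a limit path which avoids $P$ and $\rho(\gamma)^+$, and whose endpoints are not on the line joining these two points. With $F_n$ as in \eqref{eq:F}, the variation of $\arg F_n(f_n(\gamma^+),\cdot)$ along $Y_n$ tends to $0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:equi}, there is an interval $U$ around $\gamma^+$ such that $f_n(U)$ stays away from $Y$ and $P$, and $F_n$ has non-zero index on $f_n(U)\times Y_n$.

Take coordinates with $P=\infty$. Choose $Q_k\in\Lambda_\infty\setminus\{P\}$ tending to $P$, with a shear field $V$. The intervals of Corollary \ref{cor:spiral} contain attracting points of conjugates of $\gamma$. So the limits of the images of such points in $U$ have more than one projection. Replacing $\gamma$ by one of these conjugates, we may assume that $V$ does not vanish at $\Pi(\rho(\gamma)^+)$. Take a flow box $\mu=\mu_1+i\mu_2$ centred at this point, with $V=\partial/\partial\mu_2$.

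Corollary \ref{cor:spiral} gives arcs $X_n\subset f_n(U)$ converging to a path $X$ which projects into an annulus $r_1<|\mu|<r_2$ inside the box. We arrange that $\arg\mu$ runs from $0$ to $4\pi$ along $X$, and takes these values only at the endpoints. Let $X^\circ$ be an interior subpath which contains all the parameters where $\arg\mu\in[\frac\pi2,\frac{7\pi}2]$, and let $X_n^\circ$ be the corresponding subarc.

By Lemma \ref{lem:continuum}, there is a connected family of gap pairs $(x,y)\in X^\circ_n\times Y_n$ in which every $x$ occurs. Take $k$ large, then $n$ large, and project from a point $Q\in\Lambda_n$ close to $Q_k$. By Lemma \ref{lem:shear}, each $y$ is displaced from its partner $x$ by a short vector. These vectors are all nearly along $V$, or all nearly along $-V$. The two cases are symmetric, so assume the first.

Work in the universal cover of the annulus, and lift each $y$ next to its partner. We obtain a connected set $W$, close to the lift of $X^\circ$ and disjoint from the lift of $X_n$. So $W$ lies entirely on the inner side or entirely on the outer side of the latter.

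Consider the two sheets $\pi\le\arg\mu\le2\pi$ and $2\pi\le\arg\mu\le3\pi$. In each of them, let $x$ maximise $\mu_2-L\mu_1^2$ on the part of $X_n$ in the sheet. Here $L$ is chosen beforehand, in terms of $r_1$ and $r_2$, so that $|\mu_1|<r_1/2$ at the maximum. The partner of $x$ lies in the same sheet and has a larger value. So its forward $V$-trajectory leaves the annulus without meeting the lift of $X_n$. It leaves through the inner circle in the first sheet, and through the outer circle in the second. Thus $W$ meets both sides, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $\gamma$ be non-real, and use adapted coordinates. Let $I_n\subset\partial\Gamma$ be arcs which stay away from $\gamma^-$, such that both endpoints of $J_n=f_n(I_n)$ tend to the same point $P$. Then the area of $\{\omega_{J_n}\ne0\}$ tends to $0$.
\end{proposition}

\begin{proof}
The arcs $J_n$ are bounded by Lemma \ref{lem:equi}. We may assume that they converge to a limit path $c$, since the case of a constant limit is clear. Let $D(r)$ be the open disc of radius $r$ around $\Pi(P)$. Fix $r_0>\delta>0$.

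By Corollary \ref{cor:novertical}, the set of times where $\Pi\circ c=\Pi(P)$ is totally disconnected. So there is $r<\delta/2$ such that every subpath of $c$ projecting into $\overline{D(2r)}$ has diameter less than $\delta$. Put $D=D(r)$.

The simple arc $\Pi(J_n)$ meets $D$ in disjoint crosscuts, together with an initial and a final piece, which we count among them. Only a bounded number of crosscuts meet $D(r/2)$, and we may assume that the corresponding subarcs of $J_n$ converge. Call a crosscut \emph{central} if it is one of these and its limit passes through $P$. On each central crosscut mark a point tending to $P$.

For large $n$, no other crosscut separates two marked points in $D$. This is clear for those which miss $D(r/2)$. For the remaining ones it follows from Lemma \ref{lem:neck}, applied to $\gamma^{-1}$. Indeed, by \eqref{eq:chord}, the variation considered there would be $\pm2\pi+o(1)$ along a separating crosscut. So all the central crosscuts lie in one component of the complement in $D$ of the other crosscuts.

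Let $J$ be a non-trivial subarc of $J_n$ between two consecutive central crosscuts. We have shown that $\Pi(J)$ can be closed up to a Jordan curve by a crosscut of $D$. Let $\Omega_J$ be the interior of this curve. The function $\omega_J$ differs from $\pm\mathbf 1_{\Omega_J}$ by a function supported in $\overline D$ and bounded by $2$. The endpoints of $J$ are within $2\delta$ of $P$. So Lemma \ref{lem:area} gives $\operatorname{area}(\Omega_J)\le C\delta^2$, with $C$ absolute.

Outside $\overline D$ we have $\omega_{J_n}=\sum_J\pm\mathbf 1_{\Omega_J}$. By uniform convergence, the number of arcs $J$ whose projection leaves $D(r_0)$ is at most a constant $M(r_0)$ independent of $\delta$. The other $\Omega_J$ lie in $D(r_0)$. Hence
\[
\operatorname{area}\{\omega_{J_n}\ne0\}\le\pi r_0^2+CM(r_0)\delta^2
\]
for large $n$. Let $\delta$ and then $r_0$ tend to $0$.
\end{proof}

\subsection{Absence of pinching}

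\begin{proposition}\label{prop:nopinch}
If $u_n\to u$ and $v_n\to v$ in $\partial\Gamma$, with $u\ne v$, then $f_n(u_n)$ and $f_n(v_n)$ do not have a common limit.
\end{proposition}

\begin{proof}
Suppose that both tend to $P$. Let $I=(u,v)$ and $I^*=(v,u)$ be the two positively oriented arcs. Pull back by $f_n$ the function of Proposition \ref{prop:theta}, to get a function $\Theta_n$ on positive triples of $\partial\Gamma$. For a positive quadruple $(a,y,b,x)$, put
\[
\kappa_n(a,y,b;x)=\Theta_n(y,b,x)-\Theta_n(a,y,x).
\]

Choose $y_0\in I$ and $x_0\in I^*$, attracting points of elements with loxodromic image, such that $\lim f_n(x_0)$, $\lim f_n(y_0)$ and $P$ are not collinear. This is possible because, by Zariski density, some three such attracting points have non-collinear limits, and $\Gamma$ moves any three points into any interval. By Lemma \ref{lem:equi}, there are open intervals $y_0\in U\Subset I$ and $x_0\in U^*\Subset I^*$ on which non-collinearity with $P$ holds uniformly. Therefore
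\begin{equation}\label{eq:odd}
\kappa_n(u_n,y,v_n;x)=k_n\pi+o(1)\qquad(y\in U,\ x\in U^*),
\end{equation}
where $k_n$ is an odd integer independent of $x$ and $y$.

Let $g\in\Gamma$ be a high power of an element with both fixed points in $U^*$, so that $g\overline I$ and $g^{-1}\overline I$ lie in $U^*$. Applying $\rho_n(g)$ multiplies $\det(a,b,c)$ by $j_n(a)j_n(b)j_n(c)$, where $j_n$ is a uniformly convergent sequence of maps $\S^3\to\C^*$. Since $f_n(u_n)$ and $f_n(v_n)$ have the same limit, we get
\begin{equation}\label{eq:odd2}
\kappa_n(gu_n,gy,gv_n;gx)=k_n\pi+o(1)\qquad(y\in U,\ x\in U^*).
\end{equation}

By Lemma \ref{lem:dense}, there is a non-real $\gamma$ with $\gamma^-\in U$ and $\gamma^+\in gU$. Use adapted coordinates. The points
\[u_n,\ \gamma^-,\ v_n,\ gu_n,\ \gamma^+,\ gv_n\]
are in cyclic order. Proposition \ref{prop:thin} applies to both $J_n=f_n([v_n,u_n])$ and $J'_n=f_n([gu_n,gv_n])$. So $\omega_{J_n}-\omega_{J'_n}$ vanishes outside a set whose area tends to $0$.

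This difference is the winding number of the loop formed by the projections of $f_n([v_n,gu_n])$ and $f_n([gv_n,u_n])$ and by two chords whose lengths tend to $0$. By Lemma \ref{lem:equi} and Proposition \ref{prop:axis}, the loop avoids a fixed disc around $0$. By \eqref{eq:halfplane} and \eqref{eq:chord}, the variation of $\arg z$ along it is, up to $o(1)$,
\begin{multline*}
\Theta_n(\gamma^-,gu_n,\gamma^+)-\Theta_n(\gamma^-,v_n,\gamma^+)
+\Theta_n(\gamma^-,\gamma^+,u_n)-\Theta_n(\gamma^-,\gamma^+,gv_n)\\
=-\kappa_n(u_n,\gamma^-,v_n;\gamma^+)-\kappa_n(gu_n,\gamma^+,gv_n;\gamma^-).
\end{multline*}
Here we used the cyclic invariance of $\Theta_n$. By \eqref{eq:odd} and \eqref{eq:odd2}, the right-hand side is $-2\pi k_n+o(1)$. So $\omega_{J_n}-\omega_{J'_n}$ is odd on a fixed disc, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix base points $o_0\in\HdR$ and $o\in\HdC$, and let $R_0$ be the diameter of $\Sigma$. By Proposition \ref{prop:nopinch}, there is $R$ such that, for large $n$, whenever a geodesic $uv$ of $\HdR$ passes within $R_0$ of $o_0$, the geodesic joining $f_n(u)$ to $f_n(v)$ passes within $R$ of $o$.

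Let $g\in\Gamma$, and let $uv$ be a geodesic through $o_0$ and $go_0$. Choose $1=g_0,\dots,g_m=g$ such that each $g_io_0$ is within $R_0$ of $uv$ and the elements $g_i^{-1}g_{i+1}$ lie in a fixed finite set. By equivariance, the points $\rho_n(g_i)o$ are all within $R$ of one geodesic, and consecutive ones are at bounded distance. So the segment $[o,\rho_n(g)o]$ stays within a uniform distance of these points. Let $n\to\infty$. The orbit $\rho(\Gamma)o$ is quasiconvex. As $\rho$ is discrete and faithful, it is convex cocompact.
\end{proof}

\section{Consequences for quasi-Fuchsian deformations}\label{sec:cons}

\subsection{The boundary of the slim locus}

\begin{corollary}\label{cor:questions}
Let $\mathcal S\subset\mathcal Q$ be the set of slim representations in $\mathcal Q$.
\begin{enumerate}
\item The closure of $\mathcal S$ lies in $\mathcal Q$. For every $\rho$ in this closure, all non-trivial elements have loxodromic image and the manifold at infinity is $\mathrm{UT}\Sigma$.
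\item The boundary of $\mathcal Q$ is non-empty, and has a neighbourhood which contains no slim representation. In particular $\mathcal S\ne\mathcal Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Points of $\partial\mathcal Q$ are not convex cocompact. By Theorem \ref{thm:main}, they are not limits of slim representations. The manifold at infinity is $\mathrm{UT}\Sigma$ throughout $\mathcal Q$, see \cite[Section 5.2]{FGW}. Finally, reductive representations with Toledo invariant zero form a connected set \cite{Xia}. This set contains the trivial representation and the $\R$-Fuchsian ones, so $\partial\mathcal Q\ne\emptyset$.
\end{proof}

Theorem \ref{thm:main} applies to cocompact triangle groups too, by restriction to a surface subgroup of finite index. Consider the family $\rho_\tau$ of representations of the $(3,3,4)$-triangle group in \cite[Section 1.5]{FGW}. It is $\R$-Fuchsian for $\tau=2+2\sqrt2$, and has an accidental parabolic for $\tau=3$.

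\begin{corollary}
There is a non-empty open interval of parameters $\tau>3$ for which $\rho_\tau$ is convex cocompact and its limit set has three points on a $\C$-circle.
\end{corollary}

\begin{proof}
Let $\tau_*\in[3,2+2\sqrt2)$ be the largest parameter at which convex cocompactness fails. By Theorem \ref{thm:main}, $\rho_\tau$ is not slim for $\tau$ slightly larger than $\tau_*$.
\end{proof}

\subsection{Toledo invariant and uniformity}

\begin{corollary}
Every slim representation has Toledo invariant zero.
\end{corollary}

\begin{proof}
A matrix $G\in\SU(2,1)$ sends the ball model lift of $x$ to $j_G(x)$ times the lift of $Gx$. The universal cover of $\PU(2,1)$ consists of the pairs made of $G$ and a continuous argument $\phi$ of $j_G$ on $\S^3$. If $(G,\phi)$ covers $\rho(g)$, then
\[\Theta(Ga,Gb,Gc)-\Theta(a,b,c)+\phi(a)+\phi(b)+\phi(c)\]
is a constant in $2\pi\Z$. The generator of the centre changes it by $2\pi$. So there is a unique lift for which the constant vanishes, and these lifts form a homomorphism. The Toledo invariant is proportional to the obstruction to lifting.
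\end{proof}

\begin{corollary}
Fix $\varepsilon>0$. Up to conjugation and automorphisms of $\Gamma$, the slim representations whose non-trivial elements have translation length at least $\varepsilon$ lie in a compact set of convex cocompact representations. In particular, their orbit maps are then quasi-isometric embeddings with uniform constants.
\end{corollary}

\begin{proof}
Scale $\HdC$ to have curvature at most $-1$. By Deroin and Tholozan \cite{DT}, each such representation $\rho$ admits a $1$-Lipschitz map $\HdR\to\HdC$ which is equivariant for $\rho$ and the holonomy of some hyperbolic structure on $\Sigma$. The systole of this structure is bounded below. By Mumford's compactness theorem, our representations lie in a compact subset of $\Hom(\Gamma,\PU(2,1))$, up to conjugation and automorphisms. By Theorem \ref{thm:main}, their closure consists of convex cocompact representations. Quasi-isometry constants are locally uniform on that set.
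\end{proof}

\end{document}
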